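# The degenerate eddy current model: exact solvability conditions and sharp approximation rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pauly, Picard, Trostorff and Waurick gave sufficient conditions for the well-posedness of the eddy current model with an insulating region. They also proved that Maxwell's equations converge strongly to this model, with a loss of two time derivatives. We replace their conditions by necessary and sufficient ones. For Lipschitz domains we also treat conductors touching the boundary, which proves a conjecture of Waurick. We then characterise when the convergence holds in operator norm and obtain sharp rates. The least possible loss is 2 in a spherical cavity and 3/2 for a spherical conductor in a cube. For a smooth conductor it is never below 3/2.

## 1. Setting and known results

Let $\Omega\subset\mathbb R^3$ be open and nonempty, $H=L^2(\Omega;\mathbb C^3)$ and $V=H_0(\operatorname{curl},\Omega)$. We write $\|\cdot\|_X$ for the $L^2$ norm on a set $X$, and omit $X=\Omega$.

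The conductor is a measurable set $D\subset\Omega$. The coefficients $\mu,\sigma$ are bounded selfadjoint operators on $H$ with
$$\mu\ge c>0,\qquad c\|u\|_D^2\le\langle\sigma u,u\rangle\le C\|u\|_D^2 .$$
In particular $\sigma=1_D\sigma1_D$. Let $A=\operatorname{curl}\mu^{-1}\operatorname{curl}$ be the selfadjoint operator with form domain $V$. Put
$$N=\ker A,\quad N_0=\{u\in N:u|_D=0\},\quad H_0=N_0^\perp,\quad V_0=V\cap H_0,\quad W=V\cap N^\perp .$$
The space $H_0$ reduces both $A$ and $\sigma$. For $\rho>0$ let $L^2_\rho(X)=L^2(\mathbb R,e^{-2\rho t}dt;X)$. The Laplace transform turns $\partial_t$ into multiplication by $z\in\rho+i\mathbb R$.

### Solvability

The eddy current problem is
$$\partial_t\sigma U+AU=F. \tag{P}$$
Call it *solvable* if, for some $\rho>0$, every $F\in L^2_\rho(H_0)$ has a weak solution $U\in L^2_\rho(V_0)$.

The main well-posedness theorem of [1] rests on the inequality
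$$\operatorname{dist}(u,N_0)\le C(\|\operatorname{curl}u\|+\|u\|_D)\qquad(u\in V). \tag{C}$$
It is proved there under the following hypotheses:

- $\Omega$ is bounded, $\partial\Omega$ is connected, and $\operatorname{curl}V$ is closed.
- $D\Subset\Omega$ is an open $H^1$-extension set with null boundary and finitely many components, whose closures are disjoint.
- The fields in $N$ supported in $D$, or in $\Omega\setminus\overline D$, belong to $H_0(\operatorname{curl})$ of that set.

Nicaise and Schnaubelt [2] proved a related inequality for certain conductors touching $\partial\Omega$. They assume, among other things, that $\Omega$, $D$ and $\Omega\setminus\overline D$ are Lipschitz. For bounded Lipschitz $\Omega$, Waurick [3] reduced the corresponding closed range property to the condition
$$\{\nabla\varphi|_D:\varphi\in H^1_0(\Omega)\}\ \text{ is closed in }L^2(D)^3. \tag{W}$$
He verified (W) for extension domains $D\Subset\Omega$. In [3, §1] he conjectured that it holds in the geometry of [2].

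### The limit of vanishing permittivity

Assume (C) and fix $\rho>0$. For permittivity $\varepsilon\ge0$, the electric field generated by an $H_0$-valued source $f$ is $S_\varepsilon f$, where
$$S_\varepsilon=(\varepsilon\partial_t+\sigma+\partial_t^{-1}A)^{-1}.$$
Let $H^\nu_\rho$ be the $H_0$-valued Sobolev space with norm $\||z|^\nu\hat f\|_{L^2(\rho+i\mathbb R)}$. For $s\ge1$ define
$$e_s(\varepsilon)=\|S_\varepsilon-S_0\|_{H_\rho^{\nu+s}\to H_\rho^\nu}.$$
This number does not depend on $\nu$.

Theorem 6.1 of [1] gives strong convergence $S_\varepsilon\to S_0$ for $s=2$. Its proof gives $e_2=O(1)$ and $e_4=O(\varepsilon)$.

One correction is needed here. In [1, §6], $S_0$ is printed as $(\partial_t\sigma+A)^{-1}$, but the resolvent identity used there requires $S_0=\partial_t(\partial_t\sigma+A)^{-1}$, as above. The $O(\varepsilon)$ estimate printed with three derivatives then uses four. Theorem 3(c) below shows that three do not suffice.

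Other justifications of the model work at fixed frequency [4], or drop the displacement current only where the conductivity is positive [5, 6].

## 2. New results

Call a bounded measurable set $X\subset\mathbb R^3$ *admissible* if
$$G(X)=\{\nabla\varphi|_X:\varphi\in H^1(\mathbb R^3)\}$$
is closed in $L^2(X)^3$. Null sets do not affect this property.

**Theorem 1 (solvability).**

(a) For arbitrary $\Omega$ and $D$, (P) is solvable if and only if (C) holds. In that case, for every $\rho>0$, solutions are unique and the solution operator $L^2_\rho(V_0')\to L^2_\rho(V_0)$ is bounded and causal.

(b) Let $\Omega$ be any open set and $D\Subset\Omega$ any measurable set. Then (C) holds if and only if $\operatorname{curl}V$ is closed and $D$ is admissible.

(c) Let $\Omega$ be bounded and Lipschitz, $D\subset\Omega$ any measurable set, and $\mathcal B\supset\overline\Omega$ an open ball. Then (C), (W), and the admissibility of $D\cup(\mathcal B\setminus\overline\Omega)$ are equivalent.

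(d) Bounded open $H^1$-extension sets are admissible. Conversely, an admissible open set with continuous boundary is an $H^1$-extension set.

The sufficiency in (a) is essentially the abstract theorem of [1]. Parts (b) and (d) show that the closed range hypothesis of [1] is necessary, and that its extension hypothesis is necessary for conductors with continuous boundary. All its other hypotheses can be dropped.

If the insulator is a Lipschitz open set $\Omega_0$ and $D=\Omega\setminus\overline{\Omega_0}$, the set in (c) equals $\mathcal B\setminus\overline{\Omega_0}$ up to a null set. It is admissible by (d). **This proves Waurick's conjecture**, with no condition on how the conductor meets $\partial\Omega$.

In the next two theorems we assume (C), and that $D\Subset\Omega$ is open and nonempty. Estimates hold for fixed $s\ge1$ and all small $\varepsilon>0$, with constants independent of $\varepsilon$.

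**Theorem 2 (norm convergence).** Let $\mu$ be multiplication by a matrix function that is Lipschitz on $D$. Then $e_2(\varepsilon)\to0$ if and only if both of the following hold:

(i) the embedding $W\hookrightarrow H$ is compact;

(ii) no eigenfield of $A$ with positive eigenvalue vanishes on $D$.

If either condition fails, then $e_s(\varepsilon)\asymp\varepsilon+\varepsilon^{s/2-1}$.

Both conditions hold if $\mu=1$ and $\Omega$ is bounded, connected and Lipschitz, since eigenfields are then analytic. In that case the strong convergence of [1] improves to norm convergence between the same spaces.

Put $D_\delta=\{x\in D:\operatorname{dist}(x,\partial D)<\delta\}$.

**Theorem 3 (sharp rates).** Let $\mu=1$.

(a) Suppose $\Omega$ is bounded, connected and smooth, and $|D_\delta|\le C\delta^\beta$ for some $\beta>0$ (for example, $D$ is Lipschitz). Then
$$e_s(\varepsilon)\lesssim\varepsilon+\varepsilon^{s/2-1}|\log\varepsilon|^{-s}.$$

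(b) If $\Omega$ is a ball, the reverse of the inequality in (a) holds for every $D$.

(c) If $D$ is smooth, then for every $\Omega$,
$$e_s(\varepsilon)\gtrsim\varepsilon+\varepsilon^{s/2-3/4}.$$

(d) If $\Omega$ is a cube, $D$ is a ball and $s\ge3/2$, the reverse of the inequality in (c) holds.

By density and the uniform boundedness principle, strong convergence with loss $s$ holds exactly when $e_s$ stays bounded as $\varepsilon\to0$. We therefore obtain these exact thresholds.

| Geometry | Strong convergence | Norm convergence | Rate $O(\varepsilon)$ |
|---|---|---|---|
| Any conductor in a ball | $s\ge2$ | $s\ge2$ | $s\ge4$ |
| Ball in a cube | $s\ge3/2$ | $s>3/2$ | $s\ge7/2$ |

By (c), no smooth conductor does better than the second row. We do not determine the exact rate for every geometry.

**Standard facts.** We use the following; see [7, 8, 9].

- On a bounded Lipschitz open set, curl has closed range, with or without the boundary condition. The spaces of harmonic fields are finite-dimensional, and $W\hookrightarrow H$ is compact.
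- On such a set, $V$ consists of the fields whose zero extension lies in $H(\operatorname{curl},\mathbb R^3)$.
- Solutions of $\operatorname{curl}\operatorname{curl}\phi=k^2\phi$, $k>0$, with zero tangential trace are smooth up to any smooth part of the boundary.

## 3. Proof of Theorem 1

**(a)** Suppose (P) is solvable. Take $F=e^{-t}1_{t>0}f$ with $f\in H_0$. The Laplace transformed equation holds for almost every $z\in\rho+i\mathbb R$. At one such point it gives
$$|\langle f,v\rangle|\le C_f(\|\operatorname{curl}v\|+\|v\|_D)\qquad(v\in V_0).$$
So $\{v\in V_0:\|\operatorname{curl}v\|+\|v\|_D\le1\}$ is weakly bounded in $H_0$, hence bounded. This is (C).

Conversely, (C) makes the form of $z\sigma+A$ coercive on $V_0$, uniformly for $\operatorname{Re}z\ge\rho$. Its inverse $V_0'\to V_0$ is bounded and holomorphic in $z$ there. The Plancherel and Paley–Wiener theorems give the assertion.

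For (b) and (c) we use two elementary facts about bounded operators between Hilbert spaces.

**(F1)** If $(T_1,T_2)$ has closed range, then $T_2(\ker T_1)$ is closed. The converse holds if $T_1$ has closed range.

For the first statement, intersect the range with the subspace on which the first component vanishes. For the second, split the domain as $\ker T_1\oplus(\ker T_1)^\perp$ and use that $T_1$ is bounded below on the second summand.

**(F2)** If an operator range $Y$ has finite codimension in a subspace $Z$, then $Y$ is closed if and only if $Z$ is closed. This follows from the open mapping theorem.

Inequality (C) says that $u\mapsto(\operatorname{curl}u,u|_D)$ has closed range on $V$. By (F1),
$$\text{(C)}\ \Longrightarrow\ N|_D\text{ is closed, and the converse holds if }\operatorname{curl}V\text{ is closed.} \tag{1}$$
A reduction of this kind also appears in [3].

**(b)** Choose a smooth open set $\Omega'$ with $D\Subset\Omega'\Subset\Omega$. For $u\in V$, the Hodge decomposition on $\Omega'$ gives
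$$u|_{\Omega'}=\nabla\varphi+\Pi u+w,\qquad\|w\|_{\Omega'}\le C\|\operatorname{curl}u\|,$$
where $\Pi$ is bounded and of finite rank. We extend $\varphi$ to an element of $H^1_0(\Omega)$.

A cutoff shows that $G(D)\subset N|_D$. The decomposition shows that the codimension is finite. By (F2), $N|_D$ is closed exactly when $D$ is admissible.

In view of (1), it remains to show that (C) forces $\operatorname{curl}V$ to be closed. For $u\in\ker\Pi$,
$$\operatorname{dist}(u,N)\le\operatorname{dist}(u-\nabla\varphi,N_0)\le C(\|\operatorname{curl}u\|+\|w\|_D)\le C\|\operatorname{curl}u\|.$$
The inequality between the outer terms extends to $\ker\Pi+N$, which is closed and of finite codimension in $V$. So the image of this subspace under curl is closed, and (F2) applies.

**(c)** Put $O=\mathcal B\setminus\overline\Omega$. The description of $V$ by zero extension and the Poincaré lemma on $\mathcal B$ give
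$$N=\{\nabla\varphi|_\Omega:\varphi\in H^1(\mathbb R^3),\ \nabla\varphi|_O=0\}.$$
Apply (F1) to $T_1\varphi=\nabla\varphi|_O$ and $T_2\varphi=\nabla\varphi|_D$. Since $O$ is Lipschitz, $T_1$ has closed range. Hence $D\cup O$ is admissible exactly when $N|_D$ is closed.

By (1), this is equivalent to (C). By (F2), it is equivalent to (W), because $\nabla H^1_0(\Omega)$ has finite codimension in $N$.

**(d)** For a bounded extension set $X$, the embedding $H^1(X)\hookrightarrow L^2(X)$ is compact. Hence $G(X)=\nabla H^1(X)$ is closed.

If $X$ has continuous boundary, restrictions of $C_c^\infty(\mathbb R^3)$ functions are dense in $H^1(X)$. Admissibility then gives $\nabla H^1(X)=G(X)$. So every $H^1(X)$ function is the sum of an extendable function and a locally constant one. The latter also extends, since $X$ has finitely many components and their closures are disjoint. ∎

**Examples.**

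1. The cusp $D=\{0<x_3<1,\ |(x_1,x_2)|<x_3^2\}$ has continuous boundary, and $1/x_3\in H^1(D)\setminus L^6(D)$. So it is not admissible, and (P) is not solvable in any $\Omega\Supset D$.

2. Let $D$ be a bounded union of infinitely many balls $B_j$ whose doubles $2B_j$ are disjoint. This is not an extension set, but it is admissible. To see this, subtract from $\varphi|_{B_j}$ its mean and extend the result to $H^1_0(2B_j)$, with a scale-invariant gradient bound. The sum $\psi$ of these extensions satisfies $\nabla\psi=\nabla\varphi$ on $D$ and $\|\psi\|_{H^1}\le C\|\nabla\varphi\|_D$.

## 4. Resolvent estimates

From now on the standing assumptions of Theorem 2 hold. For $z=\rho+i\omega$ put
$$r=|z|,\qquad\lambda=\sqrt\varepsilon\,r,\qquad R_\varepsilon(z)=(\varepsilon z^2+z\sigma+A)^{-1}\ \text{ on }H_0 .$$
The inverse exists by the Lax–Milgram lemma, applied after multiplication by $\bar z$. By Plancherel's theorem,
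$$e_s(\varepsilon)=\sup_{\operatorname{Re}z=\rho}r^{1-s}\|R_\varepsilon(z)-R_0(z)\|.$$

### 4.1 Energy estimates

Let $f\in H_0$ and $u=R_\varepsilon(z)f$. Then
$$\varepsilon z^2\|u\|^2+z\langle\sigma u,u\rangle+\langle Au,u\rangle=\langle f,u\rangle. \tag{2}$$
Multiplying by $\bar z$ and taking real parts gives
$$\|R_\varepsilon(z)\|\le\frac1{\rho\varepsilon r}=\frac r{\rho\lambda^2},\qquad\|u\|_D^2\le\frac Cr\|f\|\|u\|. \tag{3}$$

The real part of (2), together with (C), gives $(c-\lambda^2)\|u\|\le\|f\|$. Hence there is $\lambda_0>0$ such that $\|R_\varepsilon(z)\|\le C$ for $\lambda\le\lambda_0$. This includes $\varepsilon=0$.

For $\lambda\le\lambda_0$, the identity $R_\varepsilon-R_0=-\varepsilon z^2R_\varepsilon R_0$ bounds the contribution to $e_s$ by $C\varepsilon r^{3-s}$. At $z=\rho$ the same identity gives $e_s\gtrsim\varepsilon$. Therefore
$$\varepsilon\lesssim e_s(\varepsilon)\lesssim\varepsilon+\varepsilon^{(s-1)/2}+\sup_{\lambda\ge\lambda_0}r^{1-s}\|R_\varepsilon(z)\|. \tag{4}$$
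By (3),
$$r^{1-s}\|R_\varepsilon(z)\|\le\rho^{-1}\varepsilon^{s/2-1}\lambda^{-s}. \tag{5}$$
In particular, $e_s\lesssim\varepsilon+\varepsilon^{s/2-1}$ always holds.

Since $R_0$ is uniformly bounded, we also have
$$e_s(\varepsilon)\ge\tfrac12r^{1-s}\|R_\varepsilon(z)\|\quad\text{whenever }\|R_\varepsilon(z)\|\text{ is large enough}. \tag{6}$$
For $k>0$, say that $z$ is *tuned to $k$* if $\varepsilon(\omega^2-\rho^2)=k^2$. Then
$$|\varepsilon z^2+k^2|\le2\rho\varepsilon r,\qquad\varepsilon r^2=k^2+2\varepsilon\rho^2. \tag{7}$$

### 4.2 A skin effect estimate

The damping term $z\sigma u$ is too large to be treated as a perturbation. We therefore cut $u$ off at the skin depth $r^{-1/2}$, so that only a thin layer of the conductor contributes.

By Theorem 1(b), $A\ge c>0$ on $N^\perp$. Fields in $W$ are divergence free. With $\Omega'$ as in Section 3, interior regularity gives
$$\|\phi\|+\|\phi\|_{H^1(\Omega')}\le C\|\operatorname{curl}\phi\|\qquad(\phi\in W). \tag{8}$$
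For $v\in W$ and $\delta>0$ define
$$\eta_k(v)=\|(A^{1/2}-k^2A^{-1/2})v\|,\qquad m(\delta)=\delta+\sup_{\phi\in W,\ \|\operatorname{curl}\phi\|\le1}\|\phi\|_{D_\delta}.$$
By (8) and the embedding $H^1\subset L^6$,
$$m(\delta)\le\delta+C|D_\delta|^{1/3}\longrightarrow0\qquad(\delta\to0).$$

Let $\lambda\ge\lambda_0$, and set
$$\delta=r^{-1/2},\qquad k^2=\max\{0,-\operatorname{Re}(\varepsilon z^2)\}.$$
Then $\delta\to0$ uniformly as $\varepsilon\to0$. Also $0\le k\le\lambda$, and $|t-k^2|\le|t+\varepsilon z^2|$ for all $t\ge0$.

**Lemma 4.** For $u=R_\varepsilon(z)f$ there is $v\in W$ with $\operatorname{curl}v=0$ on $D\setminus D_\delta$ such that
$$\|u\|\le C(\|u\|_D+\|v\|), \tag{9}$$
$$\eta_k(v)\le C\big(\|f\|+r\,m(\delta)\|u\|_D\big). \tag{10}$$
Moreover, for all $\phi\in\operatorname{dom}A\cap N^\perp$,
$$|\langle v,(A+\varepsilon\bar z^2)\phi\rangle|\le\|f\|\|\phi\|+Cr\|u\|_D\big(\|\phi\|_{D_\delta}+\delta\|\operatorname{curl}\phi\|\big). \tag{11}$$
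If this $v$ satisfies $\|v\|\le K\eta_k(v)$ with $K\ge1$, then
$$\|u\|\le CK^2\,r\,m(\delta)^2\|f\|. \tag{12}$$

*Proof.* Choose $\chi\in C_c^\infty(D;[0,1])$ equal to 1 near $D\setminus D_\delta$, with $|\nabla^j\chi|\le C\delta^{-j}$ for $j=1,2$. Decompose
$$(1-\chi)u=v+v_0,\qquad v\in W,\quad v_0\in N.$$
Then $\operatorname{curl}v=0$ on $D\setminus D_\delta$. Since $u\in H_0$, applying (C) to $v_0$ gives
$$\|u\|=\operatorname{dist}(u,N_0)\le\|\chi u\|+\|v\|+C\|v_0\|_D.$$
As $\|v_0\|_D\le\|u\|_D+\|v\|$, this proves (9).

For $\phi\in\operatorname{dom}A\cap N^\perp$, we have $\chi\phi\in\operatorname{dom}A$ by (8), and
$$[A,\chi]\phi=\nabla\chi\times\mu^{-1}\operatorname{curl}\phi+\operatorname{curl}\big(\mu^{-1}(\nabla\chi\times\phi)\big).$$
This field is supported in $D_\delta$. Its norm is at most $C(\delta^{-2}\|\phi\|_{D_\delta}+\delta^{-1}\|\operatorname{curl}\phi\|)$. Testing the equation for $u$ with $(1-\chi)\phi$ gives
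$$\langle v,(A+\varepsilon\bar z^2)\phi\rangle=\langle f-z\sigma u,(1-\chi)\phi\rangle+\langle u,[A,\chi]\phi\rangle .$$
Since $\delta^{-2}=r$, this proves (11).

Taking $\phi=A^{-1/2}\xi$ with $\xi\in W$ bounds $\|(A^{1/2}+\varepsilon z^2A^{-1/2})v\|$ by the right side of (10). The spectral theorem then gives (10).

Finally, (9), (10) and (3) give
$$\|u\|\le CK\big(\|f\|+r^{1/2}m(\delta)\|f\|^{1/2}\|u\|^{1/2}\big).$$
Young's inequality and $r\,m(\delta)^2\ge1$ yield (12). ∎

## 5. Proof of Theorem 2

Assume (i) and (ii), and fix $\Lambda>\lambda_0$. We claim that there are $K$ and $\delta_0>0$ such that $\|v\|\le K\eta_k(v)$ whenever $0\le k\le\Lambda$, $v\in W$ and $\operatorname{curl}v=0$ on $D\setminus D_{\delta_0}$.

Otherwise there are $k_j\to k$ and $v_j\in W$ with
$$\|v_j\|=1,\qquad\eta_{k_j}(v_j)\to0,\qquad\operatorname{curl}v_j=0\text{ on }D\setminus D_{1/j}.$$
The sequence is bounded in $V$. By (i), a subsequence converges in $H$, and weakly in $V$, to a unit vector $v\in W$. This limit satisfies $Av=k^2v$ and $\operatorname{curl}v=0$ on $D$. Hence $k>0$ and $v=k^{-2}Av=0$ on $D$, contradicting (ii).

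By the claim and (12), $r^{-1}\|R_\varepsilon(z)\|\to0$ uniformly for $\lambda_0\le\lambda\le\Lambda$. By (4) and (5), $\limsup_{\varepsilon\to0} e_2(\varepsilon)\le C\Lambda^{-2}$. Since $\Lambda$ is arbitrary, $e_2\to0$.

Now suppose that (i) or (ii) fails. Then there are $k>0$ and unit vectors $\phi_j\in\operatorname{dom}A\cap N^\perp$ with
$$(A-k^2)\phi_j\to0,\qquad\|\phi_j\|_D\to0.$$
If (ii) fails, take a constant sequence. If (i) fails, $A|_{N^\perp}$ has a point $k^2>0$ in its essential spectrum. A weakly null Weyl sequence then tends to zero in $L^2(D)$, by (8) and Rellich's theorem.

Tune $z$ to $k$. By (7), $\|R_\varepsilon(z)\|\ge(2\rho\varepsilon r)^{-1}$ and $r\asymp\varepsilon^{-1/2}$. So (6) gives $e_s\gtrsim\varepsilon^{s/2-1}$. Together with (4) and (5), this completes the proof. ∎

## 6. The logarithmic rate

From now on $\mu=1$, and $\mathbf n$ denotes the outer unit normal.

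### 6.1 A Carleman estimate

The next lemma is a vector-valued estimate of the type introduced by Lebeau and Robbiano [10]. We prove it with the two-weight device of Fursikov and Imanuvilov [11].

**Lemma 5.** Let $\Omega$ be bounded, connected and smooth, and let $B\Subset\Omega$ be a ball. Suppose $\phi\in C^\infty(\overline\Omega)^3$, $\operatorname{div}\phi=0$, and $\phi\times\mathbf n=0$ on $\partial\Omega$. Then for all $k\ge0$,
$$\|\phi\|\le Ce^{Ck}\big(\|(\Delta+k^2)\phi\|+\|\phi\|_{H^1(B)}\big).$$

*Proof.* We may take $\phi$ real. On the boundary, write $\phi=a\mathbf n$. Then $0=\operatorname{div}\phi=\mathbf n\cdot\partial_{\mathbf n}\phi+a\operatorname{div}_T\mathbf n$, where $T$ denotes tangential differentiation. Hence
$$|\phi\cdot\partial_{\mathbf n}\phi|\le C|\phi|^2\quad\text{on }\partial\Omega. \tag{13}$$

By [11, Lemma 1.1], there is $\psi\in C^2(\overline\Omega)$ that is positive in $\Omega$, vanishes on $\partial\Omega$, and has no critical point in $\overline\Omega\setminus B$. For $\tau\ge1$ and real $\gamma$ with $|\gamma|\ge1$, put
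$$p=e^{\gamma\psi},\quad q=\gamma^2p|\nabla\psi|^2,\quad Q=\tau^2|\nabla p|^2+k^2,\quad w=w_\gamma=e^{\tau p}\phi,$$
$$L_1w=\Delta w+Qw,\qquad L_2w=-2\tau(\nabla p\cdot\nabla)w-2\tau qw .$$
Then
$$L_1w+L_2w=e^{\tau p}(\Delta+k^2)\phi+\tau(\Delta p-2q)w. \tag{14}$$
Integration by parts gives $\tau^{-1}\int_\Omega L_1w\cdot L_2w=\int_\Omega I_\gamma+b_\gamma$. Here, summing over the components $w^j$ of $w$,
$$\begin{aligned}I_\gamma={}&2\sum_j\nabla^2p(\nabla w^j,\nabla w^j)+(2q-\Delta p)(|\nabla w|^2-Q|w|^2)\\&+2\tau^2\nabla^2p(\nabla p,\nabla p)|w|^2+2\sum_jw^j\,\nabla q\cdot\nabla w^j,\\ b_\gamma={}&\int_{\partial\Omega}\Big[\partial_{\mathbf n}p\,\big(|\nabla_Tw|^2-|\partial_{\mathbf n}w|^2-Q|w|^2\big)-2q\,w\cdot\partial_{\mathbf n}w\Big].\end{aligned}$$

*Interior terms.* Since $\nabla^2p=\gamma^2p\,\nabla\psi\otimes\nabla\psi+O(|\gamma|p)$,
$$I_\gamma\ge(q-C|\gamma|p)\big(|\nabla w|^2+\tau^2|\nabla p|^2|w|^2\big)-C_\gamma\big(k^2|w|^2+|w||\nabla w|\big).$$
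Outside $B$ we have $q\ge c\gamma^2p$. Set $\mathcal E_\gamma=\gamma^2p|\nabla w|^2+\tau^2\gamma^4p^3|w|^2$. For large $|\gamma|$ and $\tau\ge C_\gamma(1+k)$ we get
$$I_\gamma\ge c\,\mathcal E_\gamma-C_\gamma1_B\big(|\nabla w|^2+\tau^2|w|^2\big), \tag{15}$$
with $c>0$ independent of $\gamma$.

*Boundary terms.* On $\partial\Omega$ we have $p=1$, $q=(\partial_{\mathbf n}p)^2$ and
$$\partial_{\mathbf n}w=e^\tau(\partial_{\mathbf n}\phi+\tau\phi\,\partial_{\mathbf n}p).$$
Moreover $\partial_{\mathbf n}p$ is odd in $\gamma$. Take $\gamma>0$ and add the contributions of $\pm\gamma$. The odd terms cancel, leaving
$$b_\gamma+b_{-\gamma}=-4(\tau+1)e^{2\tau}\int_{\partial\Omega}q\,\phi\cdot\partial_{\mathbf n}\phi .$$
By (13), the trace inequality and $e^{\gamma\psi}\ge1$,
$$|b_\gamma+b_{-\gamma}|\le C\tau\gamma^2\|w_\gamma\|\|w_\gamma\|_{H^1(\Omega)}\le\frac C\gamma\int_\Omega\mathcal E_\gamma .$$
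Fix $\gamma$ so large that (15) absorbs this term.

*Conclusion.* For either sign, (14) gives
$$\tau^{-1}\int_\Omega L_1w\cdot L_2w\le Ce^{C\tau}\|(\Delta+k^2)\phi\|^2+C\tau\|w\|^2.$$
For large $\tau$, the last term is absorbed by $\int\mathcal E_{\pm\gamma}$. Add the inequalities for the two signs and take $\tau=C(1+k)$. Since $\|\phi\|\le\|w_\gamma\|$, the lemma follows. ∎

### 6.2 Proof of Theorem 3(a)

Fix balls $B\Subset B'\Subset D$. We first show that
$$\|v\|\le Ce^{Ck}\eta_k(v)\qquad\text{if }v\in W\text{ and }\operatorname{curl}v=0\text{ on }B'. \tag{16}$$
Write $\eta=\eta_k(v)$, $v_1=1_{[0,2k^2]}(A)v$ and $h=\operatorname{curl}v_1$. The spectral theorem gives $\|\operatorname{curl}(v-v_1)\|\le2\eta$, and therefore $\|h\|_{B'}\le2\eta$. Also
$$\|(\Delta+k^2)h\|=\|A^{1/2}(A-k^2)v_1\|\le2k^2\eta.$$
Interior regularity now gives $\|h\|_{H^2(B)}\le C(1+k^2)\eta$.

The field $\phi=Av_1=\operatorname{curl}h$ is a finite sum of eigenfields with positive eigenvalues, so Lemma 5 applies to it. We have
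$$\|\phi\|_{H^1(B)}\le C(1+k^2)\eta,\qquad\|(\Delta+k^2)\phi\|\le Ck^3\eta.$$
Thus $\|Av_1\|\le Ce^{Ck}\eta$. Since $A\ge c$ on $N^\perp$, (16) follows.

The hypothesis on $D$ gives $m(r^{-1/2})^2\le Cr^{-\alpha}$ with $\alpha=\min\{1,\beta/3\}$. By (12) and (16),
$$\|R_\varepsilon(z)\|\le Ce^{C_1\lambda}r^{1-\alpha}\qquad(\lambda\ge\lambda_0).$$
For $\lambda_0\le\lambda\le\alpha|\log\varepsilon|/(4C_1)$, this yields
$$r^{1-s}\|R_\varepsilon(z)\|\le C\varepsilon^{s/2-1+\alpha/4}|\log\varepsilon|.$$
For larger $\lambda$, (5) gives the bound $C\varepsilon^{s/2-1}|\log\varepsilon|^{-s}$. Now apply (4). ∎

### 6.3 Proof of Theorem 3(b)

After scaling, $\Omega$ is the unit ball and $D\subset\{|x|\le a\}$ with $a<1$. We use the classical whispering gallery modes
$$\phi_\ell(x)=j_\ell(k_\ell|x|)\;x\times\nabla\big[Y_\ell(x/|x|)\big].$$
Here $Y_\ell$ is a spherical harmonic of degree $\ell\ge1$, and $k_\ell$ is the first positive zero of the spherical Bessel function $j_\ell$. We have $A\phi_\ell=k_\ell^2\phi_\ell$, so $\phi_\ell\in H_0$. It is classical that $k_\ell/\ell\to1$.

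The function $y(t)=t\,j_\ell(k_\ell t)$ vanishes at 0, is positive on $(0,1)$, and solves
$$y''=\big(\ell(\ell+1)t^{-2}-k_\ell^2\big)y .$$
Put $b=(1-a)/2$. For large $\ell$ we have $y''\ge c^2\ell^2y$, and hence $y'\ge0$, on $(0,a+b]$. Comparison gives $y(t+b)\ge y(t)\cosh(c\ell b)$ for $0<t\le a$. Therefore
$$\frac{\|\phi_\ell\|_D^2}{\|\phi_\ell\|^2}\le\frac{\int_0^ay^2}{\int_0^1y^2}\le4e^{-2c\ell b}.$$

Choose $\ell\asymp|\log\varepsilon|$ so that $\|\phi_\ell\|_D\le\varepsilon\|\phi_\ell\|$, and tune $z$ to $k_\ell$. By (7),
$$\|(\varepsilon z^2+z\sigma+A)\phi_\ell\|\le C\varepsilon r\|\phi_\ell\|,\qquad r\asymp\varepsilon^{-1/2}|\log\varepsilon|.$$
Thus $\|R_\varepsilon(z)\|\ge c/(\varepsilon r)\to\infty$, and (6) gives $e_s\gtrsim\varepsilon^{s/2-1}|\log\varepsilon|^{-s}$. The bound $e_s\gtrsim\varepsilon$ is in (4). ∎

## 7. The exponent 3/2

### 7.1 Proof of Theorem 3(c)

If $W\hookrightarrow H$ is not compact, Theorem 2 gives a stronger bound. So assume it is compact. We take a mode of the insulating cavity and attach to it a boundary layer, as in classical skin effect expansions.

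*The cavity mode.* Let $Y=\{u\in V_0:u|_D=0\}$, and let $P$ be the orthogonal projection onto $N^\perp$. For $u\in Y$, (C) gives
$$\|u\|\le\|Pu\|+C\|u-Pu\|_D\le C\|Pu\|.$$
So $Y$ embeds compactly in $H$. Also $Y\ne\{0\}$, because $Y\oplus N_0$ contains all test fields supported in $\Omega\setminus\overline D$.

Let $\phi$ minimise $\|\operatorname{curl}\phi\|^2$ over $Y$ subject to $\|\phi\|=1$, and let $k^2>0$ be the minimum. The Euler–Lagrange equation holds against $Y$, and trivially against $N_0$. Hence
$$\operatorname{curl}\operatorname{curl}\phi=k^2\phi\ \text{ in }\Omega\setminus\overline D,\qquad\phi\times\mathbf n=0\ \text{ on }\partial D.$$
In particular, $\phi$ is smooth up to $\partial D$ from the outside.

*The boundary layer.* Tune $z$ to $k$, so that $r\asymp\varepsilon^{-1/2}$, and put $\delta=r^{-1/2}$. Choose $h\in C^\infty(\overline D)^3$ equal on $\partial D$ to the exterior trace of $\operatorname{curl}\phi$. Let $d=\operatorname{dist}(\cdot,\partial D)$, and let $\zeta\in C_c^\infty(-1,1)$ equal 1 near 0. Define
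$$\theta=\zeta(d/\delta)\,d\;h\times\nabla d\ \text{ in }D,\qquad\theta=0\ \text{ outside }D.$$
Then $\theta\in V$, and
$$\|\theta\|\le C\delta^{3/2},\qquad\|\operatorname{curl}\operatorname{curl}\theta\|_D\le C\delta^{-1/2}.$$
The interior trace of $\operatorname{curl}\theta$ is $\nabla d\times(h\times\nabla d)$, which is the tangential part of $h$. So $\operatorname{curl}(\phi+\theta)$ has no tangential jump across $\partial D$, and $\Phi=\phi+\theta$ lies in $\operatorname{dom}A$. It satisfies
$$(A+\bar z\sigma+\varepsilon\bar z^2)\Phi=(k^2+\varepsilon\bar z^2)\phi+g,$$
where $g$ vanishes outside $D$ and $\|g\|\le C(\delta^{-1/2}+r\delta^{3/2})\le Cr^{1/4}$.

*The lower bound.* Let $u=R_\varepsilon(z)\phi$. By (7) and (3),
$$1=\langle\phi,\Phi\rangle=\langle u,(A+\bar z\sigma+\varepsilon\bar z^2)\Phi\rangle\le Cr^{-1}\|u\|+Cr^{-1/4}\|u\|^{1/2}.$$
Hence $\|u\|\ge cr^{1/2}$. By (6), $e_s\gtrsim r^{3/2-s}\asymp\varepsilon^{s/2-3/4}$. The bound $e_s\gtrsim\varepsilon$ is in (4). ∎

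### 7.2 Proof of Theorem 3(d)

We use the following theorem of Bourgain and Rudnick [12, Main Theorem].

> Let $\Sigma$ be a real analytic surface with nonzero curvature in the standard flat torus $\mathbb T^3$. There are $c,C>0$ such that every Laplace eigenfunction $g$ with sufficiently large eigenvalue satisfies $c\|g\|_{\mathbb T^3}\le\|g\|_{L^2(\Sigma)}\le C\|g\|_{\mathbb T^3}$.

The upper bound extends to all eigenvalues, because eigenspaces are finite-dimensional.

The lower bound implies that, for any ball $B$, all eigenfunctions satisfy $\|g\|_{\mathbb T^3}\le C_B\|g\|_B$. Indeed, suppose normalised eigenfunctions satisfy $\|g_j\|_B\to0$. By analyticity and finite-dimensionality, their eigenvalues tend to infinity. Fatou's lemma over concentric spheres in $B$ then contradicts the lower bound.

After scaling, $\Omega=(0,\pi)^3$. Separation of variables gives
$$N^\perp=\bigoplus_{n\ge1}E_n,\qquad E_n=\ker(A-n),$$
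where $n$ runs over the integers and some $E_n$ are trivial. For $\phi\in E_n$, the components of $\phi$ and $\operatorname{curl}\phi$ extend by even and odd reflections to eigenfunctions on $\mathbb R^3/(2\pi\mathbb Z)^3$. Fix a ball $B\Subset D$. Then, uniformly in $n$,
$$\|\phi\|_{L^2(\partial D)}\le C\|\phi\|,\qquad\|\operatorname{curl}\phi\|\le C\|\operatorname{curl}\phi\|_B\qquad(\phi\in E_n). \tag{17}$$

For any $\phi\in H^1(D)^3$ and small $\delta$, integration along radii gives
$$\|\phi\|_{D_\delta}\le C\big(\delta^{1/2}\|\phi\|_{L^2(\partial D)}+\delta\|\nabla\phi\|_D\big).$$
By (8), the trace theorem and (17),
$$m(\delta)\le C\delta^{1/2},\qquad\|\phi\|_{D_\delta}+\delta\|\operatorname{curl}\phi\|\le C(\delta^{1/2}+\delta\sqrt n)\|\phi\|\quad(\phi\in E_n). \tag{18}$$

We claim that
$$\|R_\varepsilon(z)\|\le Cr^{1/2}\qquad(\lambda\ge\lambda_0). \tag{19}$$
For $\lambda\ge r^{1/4}$ this follows from (3). So let $\lambda\le r^{1/4}$, and take $u,v,k,\delta$ as in Lemma 4. Write $v=\sum v_n$ with $v_n\in E_n$, and put
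$$\eta=\|f\|+r^{3/4}\|u\|_D.$$
Let $l$ be a positive integer nearest to $k^2$. Then $l\le2/\delta$, and $|n-k^2|\ge|n-l|/2$ for all $n\ge1$.

For $n\le2l$ with $n\ne l$, apply (11) with $\phi=v_n$ and use (18). This gives
$$\|v_n\|\le\frac{C\eta}{|n-l|}.$$
For $n>2l$ we have $|n-k^2|\ge n/4$. So (10) and (18) give
$$\sum_{n>2l}n\|v_n\|^2\le C\eta^2.$$
Summing, we obtain $\|v-v_l\|\le C\eta$ and $\|\operatorname{curl}(v-v_l)\|\le C\sqrt l\,\eta$.

Since $\operatorname{curl}v=0$ on $B$, (17) controls the remaining component:
$$\sqrt l\,\|v_l\|=\|\operatorname{curl}v_l\|\le C\|\operatorname{curl}v_l\|_B=C\|\operatorname{curl}(v-v_l)\|_B\le C\sqrt l\,\eta .$$
Thus $\|v\|\le C\eta$. By (9) and (3),
$$\|u\|\le C\big(\|f\|+r^{1/4}\|f\|^{1/2}\|u\|^{1/2}\big),$$
which proves (19).

For $s\ge3/2$, (19) bounds the supremum in (4) by $C\varepsilon^{s/2-3/4}$. This completes the proof. ∎
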